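\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sl}{\Sigma_{\lambda}}
\newcommand{\Spl}{\Sigma'_{\lambda}}

\begin{document}

\title[Symmetry and rigidity for hinged composite plates]{A short proof of symmetry and rigidity for hinged composite plates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Colasuonno and Vecchi proved a Serrin-type rigidity theorem and a symmetry theorem for optimal pairs of the {\it hinged composite plate problem}. We give a short proof of both. The reflection inequality behind them is obtained directly at any given hyperplane, by exchanging material between mirror points and factoring a difference of two squares. The argument needs fewer assumptions on the domain, and the symmetry theorem extends to all symmetric convex domains.
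\end{abstract}

\maketitle

\section{Introduction}\label{Intro}

The hinged composite plate problem asks how a given mass should be distributed in a hinged plate of given shape in order to minimize the fundamental frequency. To formulate it, fix a bounded domain $\Omega\subset\R^n$, constants $0<h<H$ and a mass $M\in[h|\Omega|,H|\Omega|]$. Let $\mathrm P$ be the set of measurable functions $\rho:\Omega\to[h,H]$ with $\int_\Omega\rho=M$, and put
\begin{equation}\label{Comp}
\Theta:=\inf_{\rho\in\mathrm P}\;\inf_{u\in H^2(\Omega)\cap H^1_0(\Omega)\setminus\{0\}}
\frac{\int_\Omega(\Delta u)^2}{\int_\Omega\rho\,u^2}.
\end{equation}
A minimizer $(u,\rho)$ is an {\it optimal pair}. The function $u$ has one sign (Lemma \ref{pos}), and we always take it positive. The outer unit normal to $\partial\Omega$ is denoted by $\nu$.

This note contains new proofs of the two main theorems of Colasuonno and Vecchi \cite{CV}. The first one concerns rigidity.

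\begin{theorem}\label{Main1}
Assume that $\partial\Omega\in C^{2,\alpha}$ for some $\alpha\in(0,1)$, and that an optimal pair $(u,\rho)$ satisfies
\begin{equation}\label{Over}
\frac{\partial u}{\partial\nu}=c\quad\mbox{on }\partial\Omega
\end{equation}
with a constant $c<0$. Then $\Omega$ is a ball, and $u$ is a strictly decreasing function of the distance from its center.
\end{theorem}

For $C^4$ domains this is \cite[Theorem 1.1]{CV}. It belongs to the line of research opened by Serrin \cite{Serrin} and extended to cooperative systems by Troy \cite{Troy}. For $M=h|\Omega|$ it reduces to Serrin's theorem for the first Dirichlet eigenfunction of the Laplacian.

The second theorem concerns symmetry. A set is {\it symmetric and convex with respect to a hyperplane} if it contains the segment joining each of its points to the mirror image of that point.

\begin{theorem}\label{Main2}
Assume that $\partial\Omega\in C^2$ and that $\Omega$ is symmetric and convex with respect to $\{x_1=0\}$. Then, for every optimal pair, $u$ and $\rho$ are even in $x_1$ (the latter almost everywhere), and $\partial_1u<0$ in $\Omega\cap\{x_1>0\}$. In particular, every set $\{u>t\}$ is symmetric and convex with respect to $\{x_1=0\}$.
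\end{theorem}

This contains \cite[Theorem 1.2]{CV}, where $\partial\Omega$ is $C^4$ and is subject to a further condition which excludes, for instance, flat pieces parallel to the $x_1$-axis. In Proposition \ref{convex} we obtain the same conclusions in nonsmooth convex domains. There, symmetry was proved in \cite[Proposition 5.9]{CV} only if the region $\{\rho=H\}$ is already known to be symmetric and convex with respect to the hyperplane.

The only earlier proofs of these theorems that we know are those of \cite{CV}; see also the survey \cite{Vecchi}, and \cite{ACP} for a closely related minimization problem. They start from results of \cite{CV0}: $\rho$ is a nondecreasing step function of $u$, and $u\in C^{3,\alpha}(\overline\Omega)$. The moving plane method of \cite{GNN,Troy} is then adapted to a system with a discontinuous nonlinearity. Thus the inequality between $u$ and its reflection is first proved near the boundary, and then carried inwards by a continuation argument. Rigidity also requires Serrin's corner lemma and his computation of all second derivatives at the corner.

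Here the reflection inequality comes from minimality, with no starting step, no continuation, and no information on the form of $\rho$. Let $G=(-\Delta)^{-1}$ and $f=\rho u$. Let $f^*$ be obtained by exchanging the values of $f$ at those pairs of mirror points where they are in the wrong order. In the identity
\begin{equation}\label{squares}
\int_\Omega(Gf^*)^2-\int_\Omega(Gf)^2=\int_\Omega(f^*-f)\,G^2(f^*+f),
\end{equation}
the left-hand side is nonpositive by optimality, while the maximum principle makes the right-hand side positive unless $f^*=f$. Theorem \ref{Main2} follows at once. For Theorem \ref{Main1} we keep the critical hyperplane of Alexandrov and Serrin. The corner is handled by one harmonic function, a simplified form of the barrier in \cite[Lemma 1]{Serrin}, and by one tangential derivative of $|\nabla u|^2$. (A different way around the corner lemma for scalar equations, based on a hodograph transform, appears in \cite{FN}.)

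The map $f\mapsto f^*$ is the classical polarization, see Brock and Solynin \cite{BS}. The idea of treating higher order problems by polarizing the right-hand side, or a dual problem, comes from Ferrero, Gazzola and Weth \cite{FGW} and Berchio, Gazzola and Weth \cite{BGW}. It was applied to clamped composite plates in a ball in \cite{CV0}, and to partially hinged rectangular ones by Berchio and Falocchi \cite{BF}. These are the arguments closest to ours. They rely on pointwise reflection inequalities for a Green function, which \eqref{squares} allows us to avoid.

Section \ref{Sec2} lists the textbook facts on the Laplacian that we use; no result of \cite{CV0,CV} is needed. The reflection inequality is proved in Section \ref{Sec3}, and the two theorems in Section \ref{Sec4}. Section \ref{Sec5} deals with convex domains.

\section{Notation and background}\label{Sec2}

Until Section \ref{Sec5} we assume $\partial\Omega\in C^2$. We write $\|\cdot\|$ for the norm of $L^2(\Omega)$. For $g\in L^2(\Omega)$, let $Gg\in H^1_0(\Omega)$ be the weak solution $z$ of $-\Delta z=g$. Besides the maximum principles and Hopf's lemma for superharmonic functions, we use the following facts.
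\begin{itemize}
\item[(G1)] $G$ is self-adjoint on $L^2(\Omega)$, with range $H^2(\Omega)\cap H^1_0(\Omega)$ \cite[Theorem 8.12]{GT}.
\item[(G2)] If $g\ge0$ and $g\not\equiv0$, then $Gg>0$ in $\Omega$ \cite[Theorems 8.1 and 8.19]{GT}.
\item[(G3)] If $g$ is bounded, then $Gg\in C^1(\Omega)\cap C(\overline\Omega)$ and $Gg=0$ on $\partial\Omega$ \cite[Lemma 4.1 and Theorem 8.30]{GT}. Hence $G^2g\in C^2(\Omega)$.
\item[(G4)] If $g$ is bounded and $\partial\Omega\in C^{2,\alpha}$, then $G^2g\in C^2(\overline\Omega)$ \cite[Theorems 8.34 and 6.14]{GT}.
\item[(G5)] If $0\le z\in H^1_0(\Omega)$ and $-\Delta z\le Kz$ weakly for a constant $K$, then $z$ is bounded \cite[Theorem 8.15]{GT}.
\end{itemize}

\medskip
\noindent{\bf Positivity.} The next lemma is routine. The use of $u+v$ in its last line is borrowed from \cite[Section 5]{CV}.

\begin{lemma}\label{pos}
Let $(u,\rho)$ be an optimal pair and $v:=-\Delta u$. Then $\Theta>0$ and
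\begin{equation}\label{Sys}
u=Gv,\qquad v=\Theta\,G(\rho u).
\end{equation}
Up to a common change of sign, $u$ and $v$ are positive and bounded.
\end{lemma}

\begin{proof}
We have $u=Gv$ by definition, so $v\not\equiv0$ and $\Theta>0$. The first variation of \eqref{Comp} in the direction $Gg$ gives $\int_\Omega vg=\Theta\int_\Omega\rho u\,Gg$ for all $g\in L^2(\Omega)$, which is the second equation. If $v$ changed sign, (G2) would give
$$
G|v|=Gv^++Gv^->|Gv^+-Gv^-|=|u|,
$$
and $G|v|$ would have a smaller quotient than $u$. So we may assume $v\ge0$, and then $u,v>0$ by \eqref{Sys} and (G2). Finally, (G5) applies to $u+v$ with $K=\max\{1,\Theta H\}$.
\end{proof}

In particular, (G3) and (G4) give the regularity of $v=\Theta G(\rho u)$ and $u=\Theta G^2(\rho u)$.

\medskip
\noindent{\bf Notation.} As in \cite{CV}, for $\lambda\in\R$ we set
$$
T_\lambda:=\{x_1=\lambda\},\qquad \varphi_\lambda(x):=(2\lambda-x_1,x_2,\dots,x_n),
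$$
$$
\Sl:=\Omega\cap\{x_1>\lambda\},\qquad \Spl:=\varphi_\lambda(\Sl).
$$
When the hyperplane is fixed, $x'$ stands for the mirror image of $x$. The problem is invariant under isometries, so any unit vector can play the role of $e_1$.

\section{Two reflection lemmas}\label{Sec3}

In this section $\lambda$ is a fixed number such that
\begin{equation}\label{cap}
\Spl\subset\Omega\quad\mbox{and}\quad\Omega\mbox{ is not symmetric with respect to }T_\lambda.
\end{equation}

\begin{lemma}\label{linear}
If $g\in L^\infty(\Omega)$ is positive and $g\le g\circ\varphi_\lambda$ a.e. in $\Sl$, then $Gg<(Gg)\circ\varphi_\lambda$ in $\Sl$.
\end{lemma}

\begin{proof}
Extend $z:=Gg$ by zero, so that $z\in C(\R^n)$ and $\Omega=\{z>0\}$. The function $w:=z\circ\varphi_\lambda-z$ is superharmonic in $\Sl$ and nonnegative on $\partial\Sl\subset T_\lambda\cup\partial\Omega$. Hence, in each component of $\Sl$, either $w>0$ or $w\equiv0$.

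To rule out the second alternative, we show that the interior $E$ of $\{z\circ\varphi_\lambda=z>0\}$ is empty. It is a symmetric open subset of $\Omega$, so $E\ne\Omega$, and by connectedness it suffices to check that $E$ is closed in $\Omega$. Let $x\in\overline E\cap\Omega$. Then $z(x')=z(x)>0$, so $x'\in\overline E\cap\Omega$ too, and we may assume $x_1\ge\lambda$. Take a ball $B\subset\Omega$ centered at $x$. The connected set $B\cap\Sl$ and its mirror image cover $B\setminus T_\lambda$, so $B\cap\Sl$ meets $E$. Therefore $w$ vanishes in $B\cap\Sl$ and, being odd, in $B$. Thus $x\in E$.
\end{proof}

\begin{lemma}\label{key}
Let $(u,\rho)$ be an optimal pair. Then $w:=u\circ\varphi_\lambda-u$ is positive and superharmonic in $\Sl$, and $\partial_1w=-2\partial_1u>0$ on $\Omega\cap T_\lambda$.
\end{lemma}

\begin{proof}
Put $f:=\rho u$ and $A:=\{x\in\Sl:\ f(x)>f(x')\}$. Let $\tau:\Omega\to\Omega$ exchange $x$ and $x'$ for every $x\in A$, and fix all other points. Set $f^*:=f\circ\tau$ and $\rho^*:=\rho\circ\tau$. Since $\tau$ preserves measure, $\rho^*\in\mathrm P$ and, by \eqref{Sys},
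$$
\int_\Omega\frac{(f^*)^2}{\rho^*}=\int_\Omega\frac{f^2}{\rho}=\int_\Omega fu=\Theta\|Gf\|^2 .
$$
Let $\psi:=G^2f^*$. The Cauchy--Schwarz inequality and \eqref{Comp}, tested with $(\psi,\rho^*)$, give
$$
\|Gf^*\|^4=\Big(\int_\Omega f^*\psi\Big)^2\le\|Gf\|^2\;\Theta\int_\Omega\rho^*\psi^2\le\|Gf\|^2\,\|Gf^*\|^2 .
$$
Thus $\|Gf^*\|\le\|Gf\|$. Now put $\Phi:=G^2(f^*+f)$. As $G$ is self-adjoint,
\begin{equation}\label{gain}
\begin{aligned}
0\ge\|Gf^*\|^2-\|Gf\|^2&=\int_\Omega(f^*-f)\,\Phi\\
&=\int_A\big(f(x)-f(x')\big)\big(\Phi(x')-\Phi(x)\big)\,dx .
\end{aligned}
\end{equation}
The positive bounded function $g:=f^*+f$ satisfies $g(x)=g(x')$ for $x\in A$, and $g(x)=2f(x)\le2f(x')=g(x')$ for $x\in\Sl\setminus A$. Applying Lemma \ref{linear} twice, we get $\Phi(x)<\Phi(x')$ in $\Sl$. So the last integrand in \eqref{gain} is positive on $A$, and $|A|=0$.

This means that $f\le f\circ\varphi_\lambda$ a.e. in $\Sl$. By \eqref{Sys}, two more applications of Lemma \ref{linear} yield first $-\Delta w=v\circ\varphi_\lambda-v>0$ and then $w>0$ in $\Sl$. The last assertion is Hopf's lemma on $\Omega\cap T_\lambda$, where $w=0$.
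\end{proof}

\section{Proofs of Theorems \ref{Main1} and \ref{Main2}}\label{Sec4}

In both proofs we use that every hyperplane of symmetry of $\Omega$ passes through its barycenter. The last line of the first proof appeals to Theorem \ref{Main2}, which is proved independently.

\begin{proof}[$\bullet$ Proof of Theorem \ref{Main1}]
We have $u\in C^2(\overline\Omega)$ by (G4), and $\nabla u=c\nu$ on $\partial\Omega$ by \eqref{Over}. Since $\Omega$ is bounded, the number
$$
\mu:=\sup\{\lambda\in\R:\ \Spl\not\subset\Omega\}
$$
is finite. If $x\in\Sigma_\mu$ and $\delta>0$ is small, then $\varphi_\mu(x)=\varphi_{\mu+\delta}(x+2\delta e_1)\in\Sigma'_{\mu+\delta}$. Hence $\Sigma'_\mu\subset\Omega$.

We claim that $\Omega$ is symmetric with respect to $T_\mu$. Suppose not, so that Lemma \ref{key} applies to $w:=u\circ\varphi_\mu-u$. Choose $\lambda_k\to\mu$ and $x^k\in\Sigma_{\lambda_k}$ with $\varphi_{\lambda_k}(x^k)\notin\Omega$. Along a subsequence, $x^k\to p\in\overline\Omega$, where $p_1\ge\mu$ and $p'=\varphi_\mu(p)\notin\Omega$. Since $\Sigma'_\mu\subset\Omega$, this forces $p\in\partial\Omega$. Write $\nu=\nu(p)$.

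\smallskip
\noindent{\bf Case I: $p_1>\mu$.} Here $p\in\overline{\Sigma_\mu}$, so $p'\in\partial\Omega$ and $w(p)=0$. Hopf's lemma gives $\partial_\nu w(p)<0$. This is impossible, because $\partial_\nu w(p)\ge-|\nabla u(p')|-c=0$.

\smallskip
\noindent{\bf Case II: $p_1=\mu$.} If $\nu_1>0$, then near $p$ the domain has the form $\{x_1<\gamma(x_2,\dots,x_n)\}$, and for large $k$ it contains $\varphi_{\lambda_k}(x^k)$ along with $x^k$. If $\nu_1<0$, then $p+\delta e_1\in\Sigma_\mu$ and $p-\delta e_1\notin\Omega$ for small $\delta>0$. Both are impossible, so $\nu_1=0$.

An interior ball touching $\partial\Omega$ at $p$ is therefore centered on $T_\mu$. Take its center as the origin and call $r$ its radius, so that $\mu=0$ and $p=r\nu$. The function
$$
b(x):=x_1\big(|x|^{-n}-r^{-n}\big)
$$
is harmonic in $D:=\{r/2<|x|<r,\ x_1>0\}\subset\Sigma_\mu$. By Lemma \ref{key}, $w/x_1$ extends to a positive continuous function on the closed hemisphere $\{|x|=r/2,\ x_1\ge0\}$. So $w\ge\epsilon b$ there for some $\epsilon>0$. On the rest of $\partial D$ we have $w\ge0=b$. Hence $w\ge\epsilon b$ in $D$. Dividing by $x_1$ and letting $x_1\to0$, we find
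$$
-2\,\partial_1u(s\nu)\ge\epsilon\,(s^{-n}-r^{-n})\quad\mbox{for }r/2<s<r.
$$
Both sides vanish at $s=r$, since $\partial_1u(p)=c\nu_1=0$. Dividing by $r-s$ and letting $s\to r$, we get $\langle D^2u(p)e_1,\nu\rangle>0$. But $|\nabla u|^2$ is constant on $\partial\Omega$ and $e_1$ is tangent at $p$, so
$$
0=\partial_1|\nabla u|^2(p)=2c\,\langle D^2u(p)e_1,\nu\rangle .
$$
This contradiction proves the claim.

\smallskip
Now place the origin at the barycenter of $\Omega$. By the claim, $\mu=0$ in every direction. Thus $\Omega$ is symmetric with respect to every hyperplane through the origin. It is also convex with respect to each of them, because $\Spl\subset\Omega$ for all $\lambda\ge0$. So $\Omega$ is invariant under rotations and contains the segment $[-x,x]$ whenever it contains $x$; that is, $\Omega$ is a ball. Theorem \ref{Main2}, applied in every direction, gives the assertion on $u$.
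\end{proof}

\begin{proof}[$\bullet$ Proof of Theorem \ref{Main2}]
Every $\lambda>0$ satisfies \eqref{cap}: the inclusion holds by the assumption on $\Omega$, and the barycenter lies on $T_0$. By Lemma \ref{key}, $\partial_1u<0$ in $\Sigma_0$, and
$$
u(x)<u(\varphi_\lambda(x))\quad\mbox{for }x\in\Sigma_0\mbox{ and }0<\lambda<x_1.
$$
Letting $\lambda\to0$ gives $u\le u\circ\varphi_0$ in $\Sigma_0$. The direction $-e_1$ gives the opposite inequality. Hence $u$ is even in $x_1$, and so is $\rho$, which equals $\Delta^2u/(\Theta u)$ a.e. The assertion on $\{u>t\}$ follows from the evenness and monotonicity of $u$.
\end{proof}

\section{Convex domains}\label{Sec5}

The proof of Theorem \ref{Main2} takes no derivative at a boundary point, so it also applies to convex plates with corners.

\begin{proposition}\label{convex}
The conclusions of Theorem \ref{Main2} hold in every bounded convex domain that is symmetric with respect to $\{x_1=0\}$.
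\end{proposition}

\begin{proof}
In Lemmas \ref{pos}, \ref{linear} and \ref{key}, and in the proof of Theorem \ref{Main2}, the smoothness of $\partial\Omega$ enters only through the $H^2$-regularity in (G1) and the boundary continuity in (G3). The former holds in every bounded convex domain \cite[Theorem 3.2.1.2]{Grisvard}. The latter requires only an exterior cone at each boundary point \cite[Theorem 8.30]{GT}.
\end{proof}

\begin{remark}
Proposition \ref{convex} shows that the hypothesis on $\{u>t\}$ in \cite[Proposition 5.9]{CV} is always satisfied. It gives convexity of this set in the direction $e_1$ only. Whether the set is convex in the usual sense is not addressed here.
\end{remark}

\end{document}
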